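\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cl}{\mathcal}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\pr}{\operatorname{pr}}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

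\title[Zilber--Pink plus geometric Bogomolov]{Zilber--Pink plus geometric Bogomolov for abelian varieties with trivial trace in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety with trivial trace over a function field of characteristic $p>0$, and let $X$ be a subvariety lying in no proper algebraic subgroup. We find an $\epsilon>0$ such that the separable points of $X$ within height $\epsilon$ of some subgroup of codimension greater than $\dim X$ are not dense. For curves and for geometrically non-degenerate $X$, this holds for all algebraic points. We also obtain Mordell--Lang plus Bogomolov for $A$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric Bogomolov conjecture and unlikely intersections}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $K$ is the function field of a normal projective $k$-variety $\mathfrak B$ of positive dimension. Heights over $\Kb$ are those attached to an ample line bundle on $\mathfrak B$.

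Let $A$ be an abelian variety over $\Kb$ with \emph{trivial trace}, that is, receiving no non-zero homomorphism from an abelian variety defined over $k$. We embed $A$ by an even very ample line bundle $\Theta$ and write $\hh$ for the canonical height. For a closed subvariety $X\subset A$, let $\langle X\rangle$ be the smallest torsion subvariety containing it. Let $A^{[r]}$ be the union of the algebraic subgroups of codimension at least $r$, and put
\[
X(\epsilon;r):=\{x\in X(\Kb)\mid \hh(x-a)\le\epsilon\text{ for some }a\in A^{[r]}\}.
\]

The set $X(\epsilon;\dim A)$ consists of the points of height at most $\epsilon$. The geometric Bogomolov conjecture for $A$ says that it is dense for all $\epsilon>0$ only if $X=\langle X\rangle$. Gubler \cite{Gu} proved this when $A$ is totally degenerate at some place. Yamaki proved it for curves and divisors \cite{Ya1}, and then for nowhere degenerate $A$ of dimension $5$ \cite{Ya2}. The conjecture was settled in characteristic $0$ by Cantat--Gao--Habegger--Xie \cite{CGHX} and in general by Xie--Yuan \cite{XY}. Lin--Lu--Yap \cite{LLY} recently obtained a uniform version. Liu \cite{Liu} combined it with the Mordell--Lang conjecture in characteristic $0$, and notes that this method does not work in positive characteristic.

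Letting $r$ vary leads to a stronger statement.

\begin{Conjecture}\label{conj}
If $r>\dim X+\codim\langle X\rangle$, then $X(\epsilon;r)$ is not dense in $X$ for some $\epsilon>0$.
\end{Conjecture}

The case $r=\dim A$ is the geometric Bogomolov conjecture, and putting $\epsilon=0$ gives the Zilber--Pink conjecture in Pink's form. For a single subgroup the assertion follows from \cite{XY}. The problem is to find one $\epsilon$ and one closed subset for all subgroups. The bound on $r$ is sharp for powers of an elliptic curve.

Over $\overline{\mathbb Q}$, the sets $X(\epsilon;r)$ were studied by Viada \cite{Vi} and Habegger \cite{Ha}, among others. For $\epsilon=0$, a proof over $\overline{\mathbb Q}$ has been announced in \cite{OAI}, and a degenerate case is treated in \cite{BDK}. We have not found Conjecture~\ref{conj} treated in the literature in positive characteristic.

\subsection{Results}

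We assume nothing on the dimension, the reduction or the $p$-rank of $A$.

\begin{Theorem}\label{thm:1}
Let $A$ have trivial trace, let $X\subset A$ be any closed subvariety, and let $r>\dim X+\codim\langle X\rangle$. Then there exists $\epsilon>0$ such that, for every finitely generated subfield $K_0\subset\Kb$, the points of $X(\epsilon;r)$ with coordinates in $K_0^{\mathrm{sep}}$ are not dense in $X$.
\end{Theorem}

For instance, if $k=\overline{\FF}_p$, this applies to all $K^{\mathrm{sep}}$-points. The next two theorems concern all $\Kb$-points.

\begin{Theorem}\label{thm:2}
Let $A$ have trivial trace. Suppose that the image of $X$ in each quotient of $A$ either has dimension $\dim X$ or is a translate of an abelian subvariety. Then Conjecture~\ref{conj} holds for $X$.
\end{Theorem}

This covers all curves and all geometrically non-degenerate subvarieties.

\begin{Theorem}\label{thm:3}
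Let $A$ have trivial trace, and let $\Gamma\subset A(\Kb)$ be a subgroup of finite rank. Suppose that, for every $\epsilon>0$, the points $x\in X(\Kb)$ with $\inf_{\gamma\in\Gamma}\hh(x-\gamma)<\epsilon$ are dense in $X$. Then $X$ is the translate of an abelian subvariety by a point having a positive multiple in $\Gamma$.
\end{Theorem}

Taking $\Gamma=0$, we recover in characteristic $p$ the main theorem of \cite{Ya2}, and that of \cite{XY} for trivial trace. We use neither of them.

We do not prove Conjecture~\ref{conj} in full. In Theorem~\ref{thm:1} the number $\epsilon$ is independent of $K_0$, but the exceptional closed subset may depend on $K_0$; see Remark~\ref{rem}. Characteristic $0$ is not treated.

The components of a point of $X(\epsilon;r)$ may have heights of very different sizes. We equalize them by applying different powers of Frobenius, and the main step (Proposition~\ref{prop:B}) is a Bogomolov theorem on the resulting abelian varieties. We show that a subvariety with dense small points, and each of its images under $[p^j]$, has local equations of bounded height. The Gauss maps of the images of difference morphisms then give functions of height zero, which reduce the problem to curves.

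Several tools come from elsewhere. Difference morphisms are used as in \cite{Zh2,Ya2}, real limits of subgroups as in \cite{Ha}, and ultraproducts of fields with heights in the spirit of \cite{Hu,LLY}. Pulling back by $[N]$ to give meaning to sections of a rational class follows \cite{JP}. Slope decompositions were applied to Mordell--Lang by Ziegler \cite{Zi}. Section~\ref{sec:transfer} uses the method of Vojta and Faltings \cite{Fa}, which is applied to unlikely intersections in \cite{BDK}.

\section{Proof}

\subsection{Preliminaries}

We may assume that $\mathfrak B$ is a curve. Indeed, let $K'/k'$ be the function field of the geometric generic curve cut out by a very ample multiple of the polarization. Then $K\subset K'$, and heights on $\Kb$ change by a constant factor. By Bertini's irreducibility theorem, $K'$ is linearly disjoint from $K^{\mathrm{sep}}$. By the Lang--N\'eron theorem, the trace is trivial if and only if the prime-to-$p$ torsion over each finite extension is finite. So the trace remains trivial.

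Thus $\Kb=\overline{k(t)}$. We normalize the Weil height by $h(t)=1$, and $\sum_v$ denotes the correspondingly weighted sum over the places of a large finite extension. By Lang--N\'eron again, $\|x\|:=\hh(x)^{1/2}$ is a norm on $A(\Kb)\otimes\RR$.

Real N\'eron--Severi classes are represented by even bundles with their canonical metrics, and $E\le E'$ means that $E'-E$ is nef. Let $\mu_E(Z)$ denote the essential minimum on a variety $Z$ of dimension $d$. If $E$ is ample with nef metrics, Zhang's inequalities \cite{Zh1}, \cite[\S4]{Gu} state that
\begin{equation}\label{eq:zhang}
\frac{\overline E^{d+1}\cdot Z}{(d+1)\,E^d\cdot Z}\le\mu_E(Z)\le\frac{\overline E^{d+1}\cdot Z}{E^d\cdot Z}.
\end{equation}

Tensoring the groups of homomorphisms with $\RR$ and adjoining images of idempotents gives a semisimple abelian category with an additive dimension. We call the subobjects of $A$ in it \emph{real subgroups}. A real subgroup $G$ corresponds to a Rosati-symmetric idempotent $\pi_G\in\End(A)_\RR$. These idempotents form a compact set, on which $\dim G$ is locally constant. We put
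\[
M_G:=(1-\pi_G)^*\Theta,\qquad \|x\|_G:=\|(1-\pi_G)x\|.
\]
If $f$ is a homomorphism with $f(G)\subset G'$, then $f^*M_{G'}\le CM_G$ for some $C$. If $G=f^{-1}(G')$, the two classes are comparable.

A class $L'=\psi^*\Theta$ is \emph{admissible} if $\psi$ is a unit of $\End(A)\otimes\mathbb Z_{(p)}$. Such units are dense in $\End(A)_\RR$. Hence for each ample real class $L$ there is an admissible $L'$ with $L\le L'\le 2L$. Given $L'$, the letter $N$ denotes a sufficiently divisible integer prime to $p$, and $\phi:=N\psi$ is an isogeny of degree prime to $p$.

\subsection{Twisted abelian varieties}

We fix a set of indices $n$ and an ultrafilter on it, along which some family of positive numbers tends to $0$. Limits and the symbols $O$, $o$ refer to this ultrafilter. Assertions involving $n$ are meant for almost all $n$, and constants are independent of $n$. Let $\Omega$ be the ultrapower of $\Kb$. A variety or rational map over $\Omega$ is the same as a family of such objects over $\Kb$ of bounded degree.

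Let $A=A_0\times\dots\times A_s$ have trivial trace and dimension $g$, with a product polarization $\Theta$. We allow $A_0=0$. Let $q_i=(q_{i,n})$ be families of powers of $p$ with $q_0=1$ and $q_{i+1}/q_i\to\infty$. The \emph{twisted abelian variety} $\bA=\prod\bA_i$ over $\Omega$ is given by
\[
\bA_n:=\prod_i A_i^{(1/q_{i,n})},
\]
where the superscript means transport by the automorphism $a\mapsto a^{1/q_{i,n}}$ of $\Kb$. We also write $\Theta$ for the transported polarization.

The relative Frobenius maps $\Fr_i$ give a real isomorphism $\sigma=(q_i^{-1/2}\Fr_i)_i\colon\bA_n\to A$ with $\sigma^*\Theta=\Theta$. We fix a real subgroup $G\subset A$, not necessarily a product, and put
\[
M:=\sigma^*M_G,\qquad L_T:=\Theta+TM\quad(T\ge1),\qquad \|z\|_G:=\|\sigma z\|_G .
\]
When we pass to a product, a quotient or an isogenous variety, $G$ is replaced by the corresponding product or image.

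\begin{Lemma}\label{lem:product}
Every abelian subvariety $\bH$ of $\bA$ is the twist of a product $H=\prod H_i$ with $H_i\subset A_i$.
\end{Lemma}

\begin{proof}
It suffices to show that there is no non-zero homomorphism $\bA_i\to\bA_j$ for $i\ne j$. Let $a$ be a transcendence basis of a finitely generated field of definition. If $P\neq0$ is a polynomial over $\FF_p$, then $P(a,a^Q)\ne0$ for large $Q$. So $a^{1/q_i}$ and $a^{1/q_j}$ are algebraically independent in $\Omega$. A non-zero homomorphism would thus specialize to one from $A_i$ to an abelian variety over a finite field. This is impossible, as the trace is trivial.
\end{proof}

Let $V$ be a projective variety over $\Omega$, and let $E$ be a family of nef real classes bounded by a constant multiple of $\cl O(1)$. Let $\nu(E)$ be the largest $j$ with $\lim E^j\cdot\cl O(1)^{\dim V-j}>0$. Comparable classes have the same $\nu$. For a subvariety $Z\subset\bA$ put $\nu(Z):=\nu(M|_Z)$. This is the degree of the polynomial $\lim L_T^{\dim Z}\cdot Z$ in $T$. We write $Z/\bH$ for the image of $Z$ in $\bA/\bH$, and we put $\rho(H):=\dim H-\dim(H\cap G)$.

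\begin{Lemma}\label{lem:nu}
\begin{enumerate}
\item $\nu$ does not increase under restriction, is preserved by surjective pull-back, and is additive on products.
\item If $f\colon V\to S$ is surjective and $V'$ is a component of a general fiber, then $\nu(E+f^*\cl O(1))=\dim S+\nu(E|_{V'})$.
\item $\nu(Z+\bH)=\rho(H)+\nu(Z/\bH)$.
\item There is a largest abelian subvariety $\bH_Z$ with $\nu(Z+\bH_Z)=\nu(Z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A subvariety is a component of an intersection of hypersurfaces of bounded degree, which gives the first assertion. For the second, apply the first to the images of general linear sections, and to a generically finite multisection. The third is clear.

(2) The volume polynomial of nef classes is Lorentzian, limits of Lorentzian polynomials are Lorentzian, and their supports are the sets of bases of integral polymatroids \cite{BH}. Applied to a list of classes which includes $\cl O(1)$, this shows that $\nu$ of the partial sums is the rank function of such a polymatroid. Choose a basis greedily, maximizing first the exponent of $f^*\cl O(1)$ and then that of $E$. This gives (2).

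(3) Let $\overline L_T$ be the quotient form of $L_T$ on $\bA/\bH$. By Poincar\'e reducibility and continuity, the $L_T$-degree of $Z+\bH$ is a constant times the product of the $L_T$-degree of $\bH$ and the $\overline L_T$-degree of $Z/\bH$. The first factor grows like $T^{\rho(H)}$. Choose a real section of $A\to A/H$ sending the image of $G$ into $G$. It shows that $\overline L_T$ is comparable, uniformly in $T$, to the class $L_T$ of the quotient.

(4) The rank function is submodular. Applying this and (2) on $Z\times\bH\times\bH'$ gives
$\nu(Z+\bH+\bH')+\nu(Z)\le\nu(Z+\bH)+\nu(Z+\bH')$.
\end{proof}

We call $Z$ \emph{rigid} if $\bH_Z=0$. By (3), $Z/\bH_Z$ is always rigid. A rigid subvariety has finite stabilizer, and isogenies preserve rigidity.

A \emph{small set} in $Z$ is a family $\Sigma$ of dense subsets $\Sigma_n\subset Z_n(\Kb)$ such that $\sup_{\Sigma_n}\|z\|$ is bounded and $\sup_{\Sigma_n}\|z\|_G\to0$. One exists if and only if $\lim\mu_{L_T}(Z_n)$ is bounded independently of $T$. For real functions $\varphi_n$ defined on dense open subsets of $Z_n$, we put
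\[
\sup\nolimits_\Sigma\varphi:=\lim_n\ \inf_{U}\ \sup_{z\in\Sigma_n\cap U}\varphi_n(z),
\]
where $U$ runs through the dense open subsets of $Z_n$.

\subsection{Equations of small height}

In this subsection $n$ is fixed. The first lemma is a version of the bounds of Chardin \cite{Ch} and Chardin--Philippon \cite{CP}.

\begin{Lemma}\label{lem:hilbert}
Let $L=\phi^*\Theta$. Let $Y\subset\bA_n$ be reduced of pure dimension $d$, with codimension $c$, ideal $I$, and degree $\delta=L^d\cdot Y$.
\begin{enumerate}
\item We have $h^0(Y,bL)\le\binom{b+d}{d}\delta$.
\item Suppose that $Y$ is a union of components of the common zero set of some sections of $L$, and let $b\ge b_0:=2g+1$. In $H^0(\bA_n,bL)$, the sections vanishing on $Y$ have codimension at least $\binom{b-b_0+d}{d}\delta$. Those vanishing to order two at the smooth points of $Y$ have codimension at least $(c+1)\binom{b-b_0+d}{d}\delta$.
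\end{enumerate}
\end{Lemma}

\begin{proof}
General sections $t_1,\dots,t_d$ of $L$ cut $Y$ transversally in a set $\Xi$ of $\delta$ smooth points.

(1) Let $s$ vanish to order $b+1$ on $\Xi$. On a component of a general curve $(t_1:\dots:t_d)=\text{const}$, the quotient $s/t_1^{b+1}$ is a regular section of $-L$. Hence $s=0$.

(2) Choose sections $s_1,\dots,s_c$ of $L$ whose zero set coincides with $Y$ near its generic points, and so near $\Xi$. Twist the Koszul complex of $s_1^2,\dots,s_c^2,t_1,\dots,t_d$ by $b'L$, where $b'\ge b_0$. Its terms have no higher cohomology, so its zeroth hypercohomology is a quotient of $H^0(b'L)$. Since $\Xi$ is open and closed in the support of the complex, $H^0(b'L)$ surjects onto $\bigoplus_{\xi\in\Xi}\cl O_\xi/(I^2,t_1,\dots,t_d)$. Multiplying by monomials in the $t_i$, we see that $H^0(bL)$ surjects onto
$\bigoplus_\xi\cl O_\xi/(I^2+(t_1,\dots,t_d)^{b-b_0+1})$. Both bounds follow.
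\end{proof}

For a place $v$, let $A_v^1$ be the kernel of reduction of the semi-abelian model. The map $[N]$ is an analytic automorphism of $A^1_v$. On each coset of $A_v^1$, a canonically metrized line bundle has a generator of constant norm, by the description of canonical metrics through the Raynaud uniformization \cite[\S4]{Gu2}.

Fix local parameters at the origin of each $A_i$, and call them together $u=(u_1,\dots,u_g)$. Choose radii $\rho_v\le1$, almost all equal to $1$, such that $u$ identifies a neighborhood of $0$ in $A_v^1$ with the open polydisc of radius $\rho_v$. The same radii work for the transported parameters on every $\bA_n$.

Let $Z\subset\bA_n$ be a subvariety of codimension $c$. Fix any splitting $u=(u',u'')$ such that, for general $z\in Z$, the formal germ of $Z-z$ at $0$ is a graph
\[
u''=\Psi_z(u')=\sum_\alpha\Psi_\alpha(z)\,u'^\alpha .
\]
The $\Psi_\alpha$ are rational functions of $z$. Let $R(Z,z)$ be the infimum of $\sum_v\log(1/r_v)$ over all radii $r_v\le\rho_v$ such that $\Psi_z$ maps the open polydisc of radius $r_v$ into that of radius $\rho_v$. Cauchy's inequality gives
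\begin{equation}\label{eq:cauchy}
h(\Psi_\alpha(z))\le|\alpha|\,R(Z,z).
\end{equation}
In the next two statements, $C$ depends only on $(A,\Theta,u)$. In particular it does not depend on $n$, the $q_i$, or $Z$.

\begin{Lemma}\label{lem:radius}
Let $Y$ be a component of $[N]^{-1}Z$. Let $s_1,\dots,s_c$ be sections of an even ample bundle $E$ which vanish on $Y$, with $\|s_j\|_v\le B_v$ everywhere and $\sum_v\log B_v\le\lambda$, where $\lambda\ge0$. Suppose that $J=\det(\partial s/\partial u'')$ does not vanish at $y\in Y$, and that $Z$ is smooth at $Ny$. Then $R(Z,Ny)\le C(1+\lambda+\hh_E(y))$.
\end{Lemma}

\begin{proof}
Trivialize $E$ on $y+A_v^1$ and consider the functions $a\mapsto s_j(y+[N]^{-1}a)$. After rescaling, they are bounded by $1$ on the unit polydisc and have Jacobian of absolute value $j_v=\|J(y)\|_v\rho_v^cB_v^{-c}$. By the non-archimedean implicit function theorem we may take $r_v=\rho_vj_v^2$. We conclude by the product formula, which gives $\sum_v\log\|J(y)\|_v=-c\,\hh_E(y)$.
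\end{proof}

We say that $Z$ is \emph{cut out by} an admissible class $L'$ if, for some $N$, $[N]^{-1}Z$ is a union of components of the common zero set of some sections of $\phi^*\Theta$.

\begin{Proposition}\label{prop:equations}
If $Z\subsetneq\bA_n$ is cut out by $L'$, then on a dense open subset of $Z$ we have
\[
R(Z,z)\le C\bigl(1+\mu_{L'}(Z)+\hh_{L'}(z)\bigr).
\]
\end{Proposition}

\begin{proof}
Let $Y$ be a component of $[N]^{-1}Z$, and use the notation of Lemma~\ref{lem:hilbert}. Note that $\hh_L(y)=\hh_{L'}(Ny)$. Fix $b$, depending only on $g$, such that
\begin{equation}\label{eq:b}
(c+1)\tbinom{b-b_0+d}{d}>(c+\tfrac12)\tbinom{b+d}{d},
\end{equation}
and put $\Lambda=\binom{b+d}{d}\delta$.

Since $\deg\phi$ is prime to $p$, $\phi_*\cl O$ is a sum of torsion line bundles. So $H^0(bL)$ has a basis made of pull-backs of torsion translates of the members of a fixed basis of $H^0(b\Theta)$. The identifications of bundles involved can be taken isometric, because the fiber of $\Theta$ at a torsion point has a vector of norm $1$ at all places. Hence this basis has sup norms at most $B_v$, where $\sum_v\log B_v$ is bounded in terms of $(A,\Theta)$. We use it to identify $H^0(bL)$ with a coordinate space over $\Kb$.

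The subspace $V$ of sections vanishing on $Y$ is defined by at most $\Lambda$ evaluations at points of $Y$. These linear forms can be chosen of height at most $\lambda:=C_1(1+\mu_{L'}(Z))$. So $V$ defines a subbundle $\cl V$ of a trivial bundle on a curve, of normalized degree at least $-\Lambda\lambda$.

Let $\Delta$ be a divisor of normalized degree between $3\lambda$ and $4\lambda$, and let $V'\subset V$ be spanned by the global sections of $\cl V(\Delta)$. With unnormalized degrees and $\gamma$ the genus, Riemann--Roch gives
\[
\deg\cl V+(\deg\Delta+1-\gamma)\dim V\le h^0(\cl V(\Delta))\le(\deg\Delta+1)\dim V'.
\]
A purely inseparable base change multiplies the degrees and preserves $\gamma$. We may therefore assume that $\dim V/V'\le\Lambda/2$. The space $V'$ is spanned by vectors of height at most $4\lambda$.

For $s\in V$, the differential $ds|_Y$ lies in $H^0(Y,bL)^g$. Suppose that the differentials of the elements of $V'$ have generic rank at most $c-1$. By Lemma~\ref{lem:hilbert}(1), the $s\in V'$ with $ds|_Y=0$ then have codimension at most $\Lambda+\Lambda/2+(c-1)\Lambda$ in $H^0(bL)$. This contradicts Lemma~\ref{lem:hilbert}(2) and \eqref{eq:b}. So $c$ of the spanning vectors have generically independent differentials. Their joint height is at most $4\lambda$, and Lemma~\ref{lem:radius} applies.
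\end{proof}

\subsection{Rigid subvarieties}

\begin{Proposition}\label{prop:rigid}
Let $Z\subset\bA$ be rigid. Then $\nu(Z)=\dim Z$. Moreover, every small set $\Sigma$ in $Z$ satisfies $\sup_\Sigma R(Z,\cdot)\le C$, where $C$ depends only on $(A,\Theta,u)$.
\end{Proposition}

\begin{proof}
We may assume $\dim Z>0$. For constants $\eta>0$ and $T$, consider all triples $(N,E,s)$ in which $N$ is prime to $p$, $E$ is a line bundle with $N^2\eta L_T-E$ ample, and $s$ is a section of $E$ vanishing on $[N]^{-1}Z_n$. Let $B_n(\eta,T)$ be the closed set of points $a$ such that each such $s$ vanishes on $[N]^{-1}a$. Finitely many triples suffice to define it.

Let $L'$ be admissible with $\eta L_T\le L'\le2\eta L_T$. We translate these finitely many sections by torsion points, pull them back to a common level $N$, and multiply them by sections of globally generated bundles. This shows that $[N]^{-1}B_n(\eta,T)$ is the common zero set of some sections of $\phi^*\Theta$. For any subvariety $V$ we have
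\[
(\phi^*\Theta)^{\dim V}\cdot[N]^{-1}V=N^{2g}\,L'^{\dim V}\cdot V.
\]
So $B_n(\eta,T)$ has bounded total degree by B\'ezout's theorem, and it defines a closed subset $B(\eta,T)\supset Z$ over $\Omega$.

These sets decrease as $\eta$ or $T$ increases. For large $T$ they equal a set $B(\eta)$. Take a subvariety $W\supset Z$ of maximal dimension among those contained in some $B(\eta_0)$. It is a component of $B(\eta)$ for all $\eta\le\eta_0$. Hence $W_n$ is cut out by $L'$ whenever $\eta\le\eta_0$ and $T$ is large in terms of $\eta$.

Take $\eta=\eta_0/(2b_0+1)$. Then the sections of $b_0\phi^*\Theta$ vanishing on $[N]^{-1}Z_n$ vanish on $[N]^{-1}W_n$. By Lemma~\ref{lem:hilbert}, the $L'$-degree of $W_n$ is at most a constant times that of $Z_n$. Letting $T$ grow, we obtain $\nu(W)=\nu(Z)$. Since $Z$ is rigid, $W$ has finite stabilizer.

Two points of $W$ with the same series $\Psi_z$ differ by an element of the stabilizer. So finitely many $\Psi_\alpha$ define a generically finite map on $W$. By \eqref{eq:cauchy} and Proposition~\ref{prop:equations}, on a dense open subset of $W_n$ we get
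\[
\hh(z)\le C_2\,\eta\,\hh_{L_T}(z)+c_n,
\]
where $C_2$ is independent of $\eta$ and $T$, and $c_n$ is independent of $z$. Put $e=\dim W$, and let $\hh(z)\to\infty$ on a general complete intersection curve of class proportional to $L'^{e-1}$. This gives
\[
\Theta\cdot L_T^{e-1}\cdot W\le2^eC_2\,\eta\,L_T^e\cdot W .
\]
If $\nu(W)<e$, the limits of both intersection numbers have degree $\nu(W)$ in $T$, which is absurd for small $\eta$. Thus $\dim W=\nu(W)=\nu(Z)\le\dim Z$, and so $W=Z$.

Finally, for small $\eta$ we have $\hh_{L'}\le1$ on $\Sigma_n$. The second assertion now follows from Proposition~\ref{prop:equations}.
\end{proof}

\subsection{Difference morphism}

Put $m=2g+2$, and let $\alpha\colon\bA^m\to\bA^{m-1}$ send $(z_1,\dots,z_m)$ to $(z_2-z_1,\dots,z_m-z_1)$. Its kernel is the diagonal $\Delta$.

\begin{Lemma}\label{lem:alpha}
If $Z$ is rigid, then so is $\alpha(Z^m)$.
\end{Lemma}

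\begin{proof}
Let $d=\dim Z$. The group $\bH_{Z^m+\Delta}$ contains $\Delta$ and is stable under permutations. Suppose that it is larger than $\Delta$. Applying $1-\tau$ for transpositions $\tau$, we see that it contains $\bH^m$ for some $\bH\ne0$. Then
$md+g\ge\nu(Z^m+\Delta)\ge m\,\nu(Z+\bH)\ge m(d+1)$, which is false.
\end{proof}

\begin{Lemma}\label{lem:gauss}
If $Y\subset\bA$ has dimension $d\ge1$ and finite stabilizer, then the Gauss map of $\alpha(Y^m)$ is not constant.
\end{Lemma}

\begin{proof}
Let $S$ be the scheme-theoretic stabilizer. Suppose first that $S=0$. Then no non-zero invariant vector field is tangent to $Y$, so $d+1$ general tangent spaces meet in $0$. Hence $\alpha$ is generically immersive on $Y^m$.

Suppose that the class of $(a_j)\in(\Lie\bA)^m$ is tangent to $\alpha(Y^m)$ at all general points. For general $(y_j)$, there is then a vector $b$ with $a_j+b\in T_{y_j}Y$ for all $j$. It is determined by the first $d+1$ points and also by the last $d+1$, so it is constant. Therefore $a_j+b=0$ for all $j$, and the class of $(a_j)$ is zero.

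In general, $Y/S\subset\bA/S$ has trivial stabilizer. By the above, a vector tangent to $\alpha(Y^m)$ at all general points lies in $(\Lie S)^{m-1}$. This space has dimension at most $(m-1)d$, whereas $\dim\alpha(Y^m)=md$.
\end{proof}

The identities \eqref{eq:flock} below are those defining the Frobenius flocks of Bollen--Draisma--Pendavingh \cite{BDP}.

\begin{Lemma}\label{lem:flock}
Let $B$ be an abelian variety over $\Omega$ with formal group $\mathbb X_1\times\dots\times\mathbb X_l$. Suppose that each $\mathbb X_i$ is defined over $\FF_p$ and that $[p^b]=\Fr^{e_i}$ on it, where $0<e_1<\dots<e_l$. For a subvariety $Y\subset B$, let $\ft_j$ be the tangent space of $[p^{bj}]Y$ at the image of the generic point of $Y$. Then for large $j$ we have $\ft_j=\bigoplus_i\ft_{j,i}$ with $\ft_{j,i}\subset V_i:=\Lie\mathbb X_i\otimes\Omega(Y)$, and $\ft_{j+1,i}=\ft_{j,i}^{(p^{e_i})}$.
\end{Lemma}

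\begin{proof}
For $0\le i<l$, let $\tau_i$ be the identity on the first $i$ factors and Frobenius on the others. Dividing by its kernel gives an isogeny onto an abelian variety with the same formal group. Up to an \'etale isogeny, $[p^b]$ is a composite of such isogenies, in which every $\tau_i$ occurs.

Consider one step $Y\to Y'=\tau_iY$, with tangent spaces $\ft$ and $\ft'$. Write $\Fr=\tau'\tau_i$, so that $d\tau_i=\pr_{\le i}$ and $d\tau'=\pr_{>i}$. The function fields satisfy $E\supset E'\supset E^p$. On $Y$ and $Y'$, the two differentials have coranks $\log_p[E:E']$ and $\log_p[E':E^p]$, whose sum is $\dim Y$. Hence the obvious inclusions are equalities:
\begin{equation}\label{eq:flock}
\ft'\cap V_{\le i}=\pr_{\le i}\ft,\qquad \pr_{>i}\ft'=(\ft\cap V_{>i})^{(p)}.
\end{equation}

It follows that none of the numbers $\dim\pr_{\le a}\ft$, for $1\le a\le l$, decreases in a step. So they are eventually constant. From then on, \eqref{eq:flock} gives $\ft'=\pr_{\le i}\ft\oplus(\ft\cap V_{>i})^{(p)}$. This creates a splitting at $i$ and preserves earlier splittings. After one more application of $[p^b]$ the tangent space is completely split, and each further step acts factor by factor.
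\end{proof}

\subsection{Small sets in rigid subvarieties}

\begin{Proposition}\label{prop:B}
If $Z\subset\bA$ is rigid and has a small set $\Sigma$, then its projection $\pr_0Z$ to $A_0\otimes\Omega$ is a point.
\end{Proposition}

\begin{proof}
Take a counterexample of minimal dimension $d$, among all twisted abelian varieties.

\emph{Step 1: $d\ne1$.} Suppose that $d=1$, and let $C_j$ be the normalization of $[p^j]Z$. For $j\ge j_0$, the stabilizer of $[p^j]Z$ has no point of order $p$. Then $C_j\to C_{j+1}$ is purely inseparable, and it has degree at least $p$ because $d[p]=0$. Thus $C_j\cong C_{j_0}^{(Q)}$ with $Q\ge p^{j-j_0}$. The common genus $\gamma$ is at least $2$, since the stabilizers are finite.

Let $\omega_{j,n}$ be the dualizing sheaf of the stable model of $C_{j,n}$. For general $z\in[p^j]Z_n$, the series $\Psi_z$ embeds a disc of radius $r_v$ in $C_{j,n}$. Such a disc misses the minimal skeleton \cite[Ch.~4]{Be}. So it lies in a residue disc of a semistable model, whose dualizing sheaf is the pull-back of $\omega_{j,n}$. The Schwarz lemma gives $\|du'\|_v\ge r_v$ at $z$. Hence the $\omega_{j,n}$-height of $z$ is at most $R([p^j]Z_n,z)$.

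By Proposition~\ref{prop:rigid} and \eqref{eq:zhang},
\[
Q\lim\omega_{j_0,n}^2=\lim\omega_{j,n}^2\le(4\gamma-4)C
\]
for all $j\ge j_0$. Therefore $\omega_{j_0,n}^2\to0$.

The class $\omega^2=12\lambda-\delta$ is ample on $\overline M_\gamma$ \cite{Mu}, so the heights of the moduli points of the $C_{j_0,n}$ tend to $0$. Let $V$ be the locus over $\Kb$ of the moduli point of $C_{j_0}$. By \eqref{eq:zhang}, its Chow form has height zero, so $V$ is defined over $k$. Admitting a non-constant map to $A_0$ of a given degree is a constructible condition, and it holds at the generic point of $V$. So it holds for a curve over $k$. This contradicts the triviality of the trace.

\emph{Step 2: a function of height zero.} After an isogeny, we find a non-constant $f\in\Omega(Z)$ with $\sup_\Sigma h(f)=0$, such that $\pr_0$ is non-constant on the components of its general fibers.

Suppose first that $\pr_0|_Z$ is not generically finite. For a constant power $Q$ of $p$, let $Z^Q$ be the image of $Z$ under the $Q$-Frobenius of the factors $\bA_i$ with $i\ge1$. It is a rigid subvariety of the twist with exponents $q_i/Q$, and the image of $\Sigma$ is a small set. Replacing $Z$ by some $Z^Q$, we may assume that $Z\to\pr_0Z$ is separable.

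Choose $u'$ to consist of coordinates on $\pr_0Z$ and coordinates on the fiber. The germ of the fiber is then described by some of the coefficients of $\Psi_z$. One of these, say $f$, is transcendental over $\Omega(\pr_0Z)$. Otherwise the components of the general fibers would be translates of a non-zero abelian subvariety, which would stabilize $Z$. The corresponding coefficient for $Z^Q$ is $f^Q$. By \eqref{eq:cauchy} and Proposition~\ref{prop:rigid}, $Q\sup_\Sigma h(f)$ is bounded independently of $Q$. So $f$ is as required.

Suppose next that $\pr_0|_Z$ is generically finite. As $d\ge2$, the condition on the fibers is automatic. By the Dieudonn\'e--Manin classification \cite{Ma}, we may replace the $A_i$ by isogenous varieties so that Lemma~\ref{lem:flock} applies to $Y=\alpha(Z^m)\subset\bA^{m-1}$.

Fix a large $j_0$. By Lemma~\ref{lem:gauss} for $[p^{bj_0}]Z$, some $\ft_{j_0,i}$ has a non-constant ratio $f_0$ of Pl\"ucker coordinates. For $j\ge j_0$, the $p^{e_i(j-j_0)}$-th power of $f_0$ is a ratio of Pl\"ucker coordinates of $\ft_j$. On the other hand, $[p^{bj}]Y$ is rigid by Lemma~\ref{lem:alpha}. So $\sup_{\Sigma^m}h(\ft_j)$ is bounded independently of $j$, by \eqref{eq:cauchy} and Proposition~\ref{prop:rigid}. Here we use that the change of basis from $du$ to the coordinates of the $\mathbb X_i$ has bounded height. Thus $\sup_{\Sigma^m}h(f_0)=0$.

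The function $f_0$ on $Z^m$ depends on at least one of the variables. We obtain $f$ by fixing the others, for each $n$, at general points of $\Sigma_n$.

\emph{Step 3: slicing.} Let $\widetilde Z\subset\bA\times\PP^1$ be the graph of $f$. For each $n$, let $Z'_n$ be a component of its fiber over a general point of $\PP^1(k)$. Lemma~\ref{lem:nu}(2), applied to $\widetilde Z\times\bH\to\PP^1$, gives $\nu(Z'+\bH)\ge\nu(Z+\bH)-1$ for every $\bH$. So $\nu(Z')=d-1$ and $Z'$ is rigid.

Put $E=L_T+T\cl O_{\PP^1}(1)$. Then $\lim\mu_E(\widetilde Z)$ is bounded independently of $T$, and $\lim E^d\cdot\widetilde Z=O(T^d)$. By nefness and \eqref{eq:zhang},
\[
T\lim\overline L_T^{\,d}\cdot Z'\le\lim\overline E^{d+1}\cdot\widetilde Z=O(T^d).
\]
Since $\lim L_T^{d-1}\cdot Z'$ has degree $d-1$ in $T$, \eqref{eq:zhang} bounds $\lim\mu_{L_T}(Z')$ independently of $T$. Thus $Z'$ is a counterexample of dimension $d-1$, a contradiction.
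\end{proof}

\subsection{From one point to a small set}\label{sec:transfer}

Choose $F=\FF_p(c_1,\dots,c_e,t)$, with $c_i\in k$ algebraically independent, such that the varieties under consideration are defined over $\Fb$. On $\Fb$, the height $h$ measures the degree in $t$. Let $h'$ be the height measuring the degree in the $c_i$, and put $h^\dagger=h+h'$. We use two algebraically closed subfields of $\Omega$:
\begin{align*}
\kappa&:=\{a\mid h(a_n)\to0\},\\
\cl K&:=\{a\mid a_n\in\Fb,\text{ and }h^\dagger(a_n)\text{ and }[F(a_n):F]_{\mathrm{sep}}\text{ are bounded}\}.
\end{align*}
The variety $\bA$ is defined over $\cl K$, and also over $\kappa$ if $A_0=0$.

The following is Faltings's product theorem with one factor.

\begin{Lemma}\label{lem:mult}
Let $F'/F$ be finite. Let $P\ne0$ be a polynomial over $F'$ in $d$ variables, with $\deg P\le D$ and $h^\dagger(P)\le\beta D$. A point at which $P$ has multiplicity at least $\epsilon D$ lies on a hypersurface over $F'^{\mathrm{perf}}$ of degree at most $C(d,\epsilon)$ and height at most $C(d,\epsilon)\beta$. The same holds with $(k(t),h)$ in place of $(F,h^\dagger)$.
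\end{Lemma}

\begin{proof}
Put $\epsilon'=\epsilon/(d+1)$, and consider the loci of multiplicity at least $j\epsilon'D$ for $1\le j\le d+1$. Two consecutive ones share a component $V$ through the point, say of codimension $c$. The Hasse derivatives defining the larger locus vanish to order at least $\epsilon'D-1$, and at least $1$, along $V$ and its conjugates. Their degrees and local norms are at most those of $P$.

Intersect $c$ general constant linear combinations of these derivatives. Each conjugate of $V$ appears with multiplicity at least $(\epsilon'D/2)^c$. B\'ezout's theorem bounds the total degree by $D^c$ and the total height by $c\beta D^c$. The Chow form of the union of the conjugates gives the hypersurface.
\end{proof}

\begin{Proposition}\label{prop:transfer}
Let $y\in\bA(\Omega)$, with $\|y\|$ bounded and $\|y\|_G\to0$.
\begin{enumerate}
\item The locus $Z$ of $y$ over $\cl K$ has a small set.
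\item Suppose that $A_0=0$ and that the locus $Z$ of $y$ over $\kappa$ satisfies $\nu(Z)=\dim Z$. Then $\|y\|\to0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We treat both cases together, and we may assume $d=\dim Z\ge1$. In (1), put $k_1=\FF_p$. In (2), put $k_1=k$, $e=0$, $F=k(t)$ and $h^\dagger=h$. Choose a finite and generically \'etale linear projection $w\colon Z\to\PP^d$ over $\overline{k}_1$.

The points of $Z_n$ above $\PP^d(\overline k_1)$ are dense. In (1) their canonical heights for $h^\dagger$ are bounded, and we put $\beta=1$. In (2) these heights tend to $0$ uniformly, and we choose positive rationals $\beta=\beta_n\to0$ such that they are $o(\beta)$.

Fix $T$ and an admissible $L'$ with $L_T\le L'\le2L_T$. Let $F'/F$ be a finite extension over which $Z_n$, $w$ and $\End(\bA_n)$ are defined. In (1) we can take it of bounded separable degree. Let $\cl Z$ be a normal projective $k_1$-variety with function field $F'(Z_n)$ on which the five maps
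\[
(c_1,\dots,c_e),\qquad t,\qquad w,\qquad \phi,\qquad [N]
\]
are morphisms to projective spaces. Let $\cl H$, $\cl F$, $\cl W$, $N^2\cl L$ and $N^2\cl T$ be the respective pull-backs of $\cl O(1)$. We divide all intersection numbers by $[F':F]$.

The metrics defined by $\cl L$ and $\cl T$ differ from the canonical metrics of $L'$ and $\Theta$ by $O(N^{-2})$. We take $N$ so large that this is $o(\beta)$. Apply \eqref{eq:zhang} to $\cl L+\cl T+\cl W$, for both $h$ and $h'$. It shows that a product of $d+1$ of these three classes with $\cl H^e$ or with $\cl H^{e-1}\cl F$ is $O(1)$ in (1), and $o(\beta)$ in (2).

Put $(\cl A,\cl B)=(\cl L,\cl F)$ in (1) and $(\cl A,\cl B)=(\cl L+\beta\cl F,\cl T)$ in (2). We claim that
\begin{equation}\label{eq:transfer}
\lim h_{\cl A}(y)\ge\tau\lim h_{\cl B}(y)\quad\text{for rational }\ 0<\tau<\tau_T:=\lim\frac{\cl A^{d+1}\cl H^e}{(d+1)\cl A^d\cl B\cl H^e}.
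\end{equation}

By Siu's inequality \cite[Theorem~2.2.15]{La}, $\cl A+b\cl H-\tau\cl B$ is big as soon as
\[
(\cl A+b\cl H)^{d+e+1}>(d+e+1)\,\tau\,(\cl A+b\cl H)^{d+e}\cl B.
\]
In (2) this holds with $b=0$. In (1), the numbers $\cl A^{d+j}\cl H^{e-j}\cl F$ are log-concave in $j$, hence bounded. Comparing the coefficients of $b^e$, we see that the inequality holds for a large constant $b$. So for some $D=D_n$ there is a non-zero section $s$ of $D(\cl A+b\cl H-\tau\cl B)$. Let $a$ be its multiplicity on $Z_n$ at $y_n$.

Let $P$ be the polynomial over $F'$ defining the push-forward of $\operatorname{div}(s)$ under $w$. Its degree is at most $D\cl A\cl W^{d-1}\cl H^e\cl F=O(D)$. Pushing $\operatorname{div}(s)$ forward to $\PP^d\times\PP^e\times\PP^1$ also gives
\[
h^\dagger(P)\le D(\cl A+b\cl H)\,\cl W^d\,(\cl H^e+\cl H^{e-1}\cl F)=O(\beta D),
\]
where the term $\cl H^{e-1}\cl F$ is omitted if $e=0$. The multiplicity of $P$ at $w(y_n)$ is at least $a$. Since $w(y)$ is generic in $\PP^d$ over $\cl K$, respectively $\kappa$, Lemma~\ref{lem:mult} gives $a=o(D)$.

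The variety $Z$ has equations of bounded degree and height, and $y$ is a smooth point. So $R(Z_n,y_n)$ is bounded, by Lemma~\ref{lem:radius}. Canonical metrics are trivial on the polydiscs defining $R$. The metric of $\cl H$ is trivial as well, since $c_i\in k$. Apply Cauchy's inequality and the product formula to a non-zero Taylor coefficient of $s$ of order $a$. We obtain
\[
D\bigl(h_{\cl A}(y)-\tau h_{\cl B}(y)\bigr)\ge-aR(Z_n,y_n)-o(D),
\]
which proves \eqref{eq:transfer}.

In both cases, $\lim h_{\cl A}(y)\le2\lim\|y\|^2$. In (1) we have $h_{\cl B}=1$ and $(d+1)\tau_T\ge\lim\mu_{L_T}(Z)$, so $Z$ has a small set. In (2) we have $\lim h_{\cl B}(y)=\lim\|y\|^2$ and
\[
\tau_T=\lim\frac{L'^d\cdot Z}{d\,L'^{d-1}\cdot\Theta\cdot Z}.
\]
This tends to infinity with $T$ because $\nu(Z)=d$. So $\|y\|\to0$.
\end{proof}

\begin{Corollary}\label{cor:geom}
Let $A_0=0$, and let $y=(y_i)$ be as in Proposition~\ref{prop:transfer}. Suppose that no $y_i$ has an image of height tending to $0$ in a non-zero quotient of $\bA_i$. Then $\codim G\le\trdeg(y/\kappa)$.
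\end{Corollary}

\begin{proof}
Let $Z$ be the locus of $y$ over $\kappa$. Apply Propositions~\ref{prop:rigid} and~\ref{prop:transfer}(2) to $Z/\bH_Z$. They show that the height of the image of $y$ tends to $0$. By Lemma~\ref{lem:product}, $\bH_Z=\bA$. Hence $\codim G=\nu(\bA)=\nu(Z)\le\dim Z$.
\end{proof}

\subsection{Proof of the main theorems}

We return to $X\subset A$ as in the introduction, with both defined over $\Fb$. For abelian subvarieties $H,H'$ we have $\|x\|_{H\cap H'}\le C(\|x\|_H+\|x\|_{H'})$. This justifies the words ``the smallest'' below.

\begin{Proposition}\label{prop:main}
Let $x\in X(\Omega)$ be generic over $\Kb$. Suppose that $\|x_n\|_{G_n}\to0$ for some abelian subvarieties $G_n$ of codimension at least $r$. Let $H_\infty$ be the smallest abelian subvariety with $\|x\|_{H_\infty}$ bounded, and let $X_0$ be the image of $X$ in $A/H_\infty$. Assume one of the following:
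\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $H_\infty=0$;
\item $X_0$ is a translate of an abelian subvariety;
\item $x$ is generic in $X$ over $\cl K$.
\end{enumerate}
Then $r\le\dim X+\codim\langle X\rangle$.
\end{Proposition}

\begin{proof}
\emph{Step 1: separating the heights.} If $\|x\|$ is unbounded, take the smallest $H$ with $\|x\|_H=o(\|x\|)$. Replace $A$ by the isogenous variety $H\times A/H$, and repeat with $A/H$.

We arrive at $A=A_0\times\dots\times A_s$ and $x=(x_0,\dots,x_s)$, where $A_0=A/H_\infty$. For $i\ge1$, choose powers $q_i$ of $p$ comparable to $\|x_i\|^2$, and put $q_0=1$. Then $q_{i+1}/q_i\to\infty$. Moreover, for $i\ge1$, no image of $x_i$ in a non-zero quotient of $A_i$ has height $o(q_i)$.

Let $D_n$ be the real endomorphism acting by $q_{i,n}^{-1/2}$ on $A_i$, and put $G=\lim D_nG_n$. Then $\codim G\ge r$ and $\|Dx\|$ is bounded. Since $D_n$ does not increase norms, $\|Dx\|_G\to0$.

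\emph{Step 2: a quotient.} We find $H'=\prod H_i'\subset A$ such that $X_0$ maps to a point $P$ of $A_0/H_0'$ and
\begin{equation}\label{eq:fiber}
\rho(H')\le\sum_{i\ge0}\trdeg\bigl(x_i/\Fb(x_i',x_0,\dots,x_{i-1})\bigr),
\end{equation}
where $x_i'$ is the image of $x_i$ in $A_i/H_i'$. In case (b), we take the abelian subvariety of $A_0$ of which $X_0$ is a translate.

In the other cases, put $B_i=A_0\times\dots\times A_i$, and embed $A$ in $B=\prod B_i$ through the last factor of each $B_i$. Let $\mathbf B$ be the twist of $B$ by the $q_i$. Define $y\in\mathbf B(\Omega)$ by $y_i=(x_0,\dots,x_i)^{1/q_i}$. Then $\|\sigma y-Dx\|\to0$, so $\|y\|_G\to0$.

Let $Z$ be $X\otimes\Omega$ in case (a), and the locus of $y$ over $\cl K$ in case (c). It has a small set, by the genericity of $x$ in case (a) and by Proposition~\ref{prop:transfer}(1) in case (c). In both cases $\pr_0Z=X_0\otimes\Omega$.

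Let $\bH=\bH_Z$, and let $H'$ be the identity component of $H\cap A$. Then $H_0'=H_0$. By Proposition~\ref{prop:B} applied to $Z/\bH$, the image of $X_0$ in $A_0/H_0'$ is a point.

Lemma~\ref{lem:nu}(3) and Proposition~\ref{prop:rigid} give $\rho(H)+\dim Z/\bH\le\dim Z$. Since $G\subset A$, we have $\rho(H)=\rho(H')+\dim H/H'$. Hence
\[
\rho(H')\le\dim Z-\dim Z/\bH-\dim H/H'\le\dim Z-\dim Z/\bH'.
\]
The image of $y_i$ modulo $\bH_i'$ is $(x_0,\dots,x_{i-1},x_i')^{1/q_i}$, so \eqref{eq:fiber} follows.

\emph{Step 3: counting dimensions.} Write $A/H'=A_0'\times A_+'$, where $A_+'=\prod_{i\ge1}A_i/H_i'$. Let $G'$ be the image of $G$, and put $G_0=\pr_0G'$ and $G_+=G'\cap A_+'$. Then
\begin{equation}\label{eq:sum}
r\le\codim G=\rho(H')+\codim(G_0,A_0')+\codim(G_+,A_+').
\end{equation}

We have $\|P\|_{G_0}=0$. So $1-\pi_{G_0}$ is a real combination of endomorphisms killing $P$, and $G_0$ contains the abelian subvariety underlying $\langle P\rangle$. Therefore $\codim G_0\le\codim\langle X\rangle$.

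Let $\xi_n\in A_+'(\Kb)\otimes\RR$ be the image of $D_nx_n$. Since $\|(P,\xi_n)\|_{G'}\to0$, we have $\|\xi_n-\xi_{n'}\|_{G_+}\to0$. Take $l$ indices $(n_1,\dots,n_l)$, with the iterated ultrafilter. Any two of the families $q_{i,n_j}$ with $i\ge1$ then have ratio tending to $0$ or $\infty$, so they define a twist of $(A_+')^l$.

Apply Corollary~\ref{cor:geom} to the point $\bigl((x_{i,n_j}')^{1/q_{i,n_j}}\bigr)_{i,j}$ and to the sum of $G_+^l$ and the diagonal. The coordinates of $(x_0,\dots,x_{i-1})^{1/q_i}$ and the elements of $\Fb^{1/q_i}$ lie in $\kappa$. We thus obtain
\[
(l-1)\codim G_+\le l\sum_{i\ge1}\trdeg\bigl(x_i'/\Fb(x_0,\dots,x_{i-1})\bigr).
\]
Letting $l\to\infty$ and adding \eqref{eq:fiber} gives $\rho(H')+\codim G_+\le\dim X$. The assertion now follows from \eqref{eq:sum}.
\end{proof}

One more lemma allows us to arrange condition (c).

\begin{Lemma}\label{lem:sep}
Let $K_0\supset F$ be a finitely generated field, and let $j\geq 1$. Consider the points of $(K_0^{\mathrm{sep}})^d$ which lie on some hypersurface over $F^{\mathrm{perf}}$ whose degree and height $h^\dagger$ are at most $j$. These points are contained in finitely many hypersurfaces.
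\end{Lemma}

\begin{proof}
Choose $Q_0$ such that $K_1=K_0^{\mathrm{sep}}F^{1/Q_0}$ is separable over $F^{1/Q_0}$. Normalize the equation so that one coefficient is $1$, and let $Q$ be minimal such that all coefficients lie in $F^{1/Q}$.

If $Q>Q_0$, one of the partial derivatives of the rational function field $F^{1/Q}$ does not kill all the coefficients. It extends to a derivation of $K_1F^{1/Q}$ over $K_1$. Applying it gives a non-zero equation for the point with fewer terms and at most twice the height. Repeating this, we reach an equation over $F^{1/Q_0}$ of bounded degree and height. There are only finitely many of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose that the theorem fails. For each $j\ge1$, there is then a finitely generated $K_j\supset F$ such that the $K_j^{\mathrm{sep}}$-points of $X(1/j;r)$ are dense. Let $w$ be a set of affine coordinates forming a transcendence basis on $X$.

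We take as indices the pairs $n=(j,U)$ with $U\subset X$ open and dense, and an ultrafilter along which $j$ grows and $U$ shrinks. By Lemma~\ref{lem:sep}, there is $x_n\in U\cap X(1/j;r)$ such that $w(x_n)$ lies on no hypersurface over $F^{\mathrm{perf}}$ of degree and height at most $j$. Then $x$ is generic over $\Kb$ and over $\cl K$. Proposition~\ref{prop:main}(c) contradicts the assumption on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose that all the $X(1/j;r)$ are dense, and choose $x_n\in U\cap X(1/j;r)$ for $n=(j,U)$. If $\dim X_0=\dim X$, then $x$ has bounded height, and (a) holds. Otherwise (b) holds by hypothesis. In either case Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $P$ be a tuple of points of $\Gamma$ spanning $\Gamma\otimes\mathbb Q$. After replacing it by a multiple, its multiples are dense in an abelian subvariety $A'$ of a power of $A$. Each $\gamma\in\Gamma$ satisfies $l\gamma=f(P)$ for some $l\ge1$ and some homomorphism $f\colon A'\to A$. So $(\gamma,P)\in(A\times A')^{[\dim A]}$. The hypothesis therefore gives a generic point $(x,P)$ of $X\times\{P\}$ as in Proposition~\ref{prop:main}, with $r=\dim A$.

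Suppose that (a) or (b) holds. Then $\langle X\times\{P\}\rangle$ has dimension at most $\dim X+\dim A'$, and it surjects onto $A'$. So $X$ is a component of its fiber over $P$, and hence a translate of an abelian subvariety.

In general, $H_\infty\subset A\times\{0\}$. Case (a) applies to the image of $X$ in $A/H_\infty$, which is therefore a translate of an abelian subvariety. Thus (b) holds for $X\times\{P\}$, and $X=a+H$.

Finally, in $(A/H)(\Kb)\otimes\RR$, the image of $a$ is at distance zero from the finite-dimensional span of $\Gamma$. It therefore lies in that span, and so in the rational span of $\Gamma$. Changing $a$ by a point of $H$, we find that a positive multiple of $a$ lies in $\Gamma$.
\end{proof}

\begin{Remark}\label{rem}
Separability is used only in Lemma~\ref{lem:sep}. By Proposition~\ref{prop:main}(c), in a counterexample to Conjecture~\ref{conj} every generic family of points of $X(\epsilon;r)$ with $\epsilon\to0$ would lie on hypersurfaces over $F^{\mathrm{perf}}$ of bounded degree and height. The Northcott property fails for $F^{\mathrm{perf}}$, and we do not know how to exclude such families.
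\end{Remark}

\end{document}
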